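\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\zA{{\mathbb A}}\def\zB{{\mathbb B}}\def\zC{{\mathbb C}}
\def\zD{{\mathbb D}}\def\zE{{\mathbb E}}\def\zF{{\mathbb F}}
\def\zM{{\mathbb M}}\def\zS{{\mathbb S}}
\def\cG{{\mathcal G}}\def\cV{{\mathcal V}}
\def\ba{{\bf a}}\def\bb{{\bf b}}
\def\bu{{\bf u}}\def\bv{{\bf v}}\def\bw{{\bf w}}
\def\Sg#1{{\sf Sg}(#1)}
\def\pr{{\rm pr}}
\let\sse=\subseteq
\let\tm=\times
\let\ab=\trianglelefteq

\title{Graphs of finite algebras: one non-semilattice edge suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov proved that a finite idempotent algebra omitting type {\bf 1} is connected by edges of the semilattice, majority, and affine types. We show that a single edge of the last two types is always enough: from any two elements there are directed paths of thin semilattice edges whose ends either coincide or form a majority or affine edge. In particular, any two maximal components are joined by an edge. This was previously known for algebras without affine edges.

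We also show that the semilattice paths cannot be eliminated by passing to a reduct. There is a simple six-element minimal Taylor algebra generated by two elements that do not form an edge. This solves a problem of Brady.
\end{abstract}

\section{Introduction}

The algebraic study of the Constraint Satisfaction Problem has produced two kinds of structure theory for finite idempotent algebras. One works with absorbing subalgebras \cite{BK,Zhuk}. The other works with a graph whose edges are the pairs of elements on which some term operation acts, modulo a congruence, as a semilattice, majority, or affine operation. The second theory rests on the results of \cite{B16}: if an algebra omits type {\bf 1}, then its graph is connected, and its maximal elements are connected by directed paths of thin edges.

These results were developed in \cite{BI,BII}. Simpler proofs, as well as links with absorption in minimal Taylor algebras, were found in \cite{BBBKZ,Colored}. None of these connectivity theorems bounds the number of majority and affine edges in a path. A bound is known when there are no affine edges at all. Bulatov proved that in a smooth algebra of this kind any two maximal components are joined by one majority edge \cite[Theorem~30, Corollary~31]{BIII}. This is the `yellow connectivity property' used by Brady in \cite[Section~6]{BradyBW}, and it is the closest predecessor of our work.

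In this paper we prove the one-edge property for all finite idempotent algebras omitting type {\bf 1}, with no assumption of smoothness or minimality and no restriction on the types of edges (Theorem~\ref{the:main}). In the affine-free case of \cite{BIII} the joining edge can also be chosen thin. This is impossible in general (Example~\ref{exa:thick}). Our proof uses two algebras at once. Tame congruence theory, applied to the given algebra, shows that a certain relation is linked. Absorption in a minimal Taylor reduct then forces the relation to contain the tuple we need.

It is natural to ask whether the semilattice paths can be dispensed with as well. The graph of an algebra need not be complete \cite{BI}, but for minimal Taylor algebras completeness has remained possible. It would follow from a negative answer to Problem~4.2.2 of \cite{Notes}, which asks for a simple, 2-generated, non-affine minimal Taylor algebra with at least three elements. There are none with three or four elements, see \cite{Four}. We construct one with six elements, whose generators do not form an edge (Theorem~\ref{the:example}).

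The example has a further consequence. By \cite[Theorem~9.16]{BBBKZ}, if a minimal Taylor algebra is generated by two distinct elements and has no nontrivial abelian quotient, then at least one generator lies in a proper 3-absorbing subuniverse. The authors of \cite{BBBKZ} conjectured that both generators do whenever they do not form an edge. Our algebra disproves this.

\section{Preliminaries}

All algebras are finite and idempotent. We say that $\zA$ \emph{omits type {\bf 1}}, or is \emph{Taylor}, if the variety it generates omits type {\bf 1} in the sense of \cite{HM}. Equivalently, $\zA$ has a cyclic term operation of some arity at least 2, and then it has one of every prime arity greater than $|A|$ \cite{BK}.

We write $\Sg X$ for the subalgebra generated by $X$, $a^\theta$ for the $\theta$-block of $a$, and $\pr_iR$, $\pr_{ij}R$ for projections of a relation $R$. An operation applied to sets denotes the set of all its values, with the arguments chosen independently. For $R\sse B\tm C$, the sets $R[u]=\{v\mid (u,v)\in R\}$ and $R^{-1}[v]=\{u\mid(u,v)\in R\}$ are the \emph{rows} and \emph{columns} of $R$. The relation $R$ is \emph{linked} if it is connected as a bipartite graph with parts $\pr_1R$ and $\pr_2R$.

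\subsection{Edges}

We use the definitions of \cite{B16}. A pair $ab$ of distinct elements of $\zA$ is an \emph{edge} of the graph $\cG(\zA)$ if there are a proper congruence $\theta$ of $\Sg{a,b}$ and a term operation of $\zA$ that induces a semilattice operation on $\{a^\theta,b^\theta\}$, a majority operation on $\{a^\theta,b^\theta\}$, or the operation $x-y+z$ on an affine algebra $\Sg{a,b}/\theta$. The edge has the \emph{semilattice}, \emph{majority}, or \emph{affine type} accordingly, and $\theta$ \emph{witnesses} this. An edge may have several types.

An ordered pair $ab$ of distinct elements is a \emph{thin semilattice edge} if $f(a,b)=f(b,a)=b$ for some term operation $f$. An \emph{s-path} is a directed path of such edges, possibly of length zero. The strongly connected components of this digraph that no arc leaves are the \emph{maximal components}, and their elements are \emph{maximal}. In \cite{B16} thin semilattice edges are oriented by one fixed operation. That convention is covered by Remark~\ref{rem:orientation}.

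\subsection{Minimal Taylor algebras}\label{sec:minimal}

A Taylor algebra is \emph{minimal Taylor} if no proper subclone of its clone is Taylor. Every Taylor algebra has a minimal Taylor reduct, and minimality is inherited by subalgebras, quotients, and finite powers \cite[Propositions~5.2, 5.4]{BBBKZ}.

Fix a minimal Taylor algebra. Up to term equivalence its only basic operation is a cyclic operation $c$ of odd arity $2k+1\ge3$. Let $\cV$ be the class of finite algebras in the variety it generates. Until the end of Section~\ref{sec:absorption} all algebras belong to $\cV$.

A nonempty subuniverse $B$ of $\zC$ is \emph{$n$-absorbing} if some $n$-ary term operation takes a value in $B$ whenever at most one argument is outside $B$. We write $B\ab\zC$ if $B$ is 3-absorbing, and call 2-absorbing subuniverses \emph{ideals}.

\begin{prop}[{\cite[5.3, 5.7, 5.10, 5.12, 9.7]{BBBKZ}}]\label{pro:facts}
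Let $\zB,\zC\in\cV$.
\begin{itemize}
\item[(1)] If $I$ is an ideal of $\zC$, then $c$ takes a value in $I$ whenever some argument is in $I$.
\item[(2)] If $B\ab\zC$, then $(B\tm C)\cup(C\tm B)$ is a subuniverse of $\zC^2$.
\item[(3)] The relation $\ab$ is transitive.
\item[(4)] If $R$ is a subdirect product of $\zB$ and $\zC$, and $\zC$ has no proper ideal, then $\{u\in B\mid R[u]=C\}$ is empty or 3-absorbing in $\zB$.
\item[(5)] Every thin semilattice edge of $\zC$ is a subuniverse. If $I$ is an ideal and $u\notin I$, then $uv$ is a thin semilattice edge for some $v\in I$.
\end{itemize}
\end{prop}

Item (4) goes back to Zhuk, see \cite{Zhuk}. Set
\[
g(x,y,z)=c(x,\underbrace{y,\dots,y}_k,\underbrace{z,\dots,z}_k),\qquad
t(x,y)=g(x,x,y)=g(x,y,x).
\]
The operation $g$ witnesses every absorption $B\ab\zC$ in $\cV$ (cf.\ \cite[Proposition~9.14]{BBBKZ}). Indeed, suppose that the entries of a tuple outside $B$ lie within $k$ cyclically consecutive positions. Then in each position the tuple or its shift by $k$ has an entry from $B$. Since $c$ has the same value on both tuples, this value is in $B$ by Proposition~\ref{pro:facts}(2).

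Consequently, 3-absorption is preserved by products and by images under surjective homomorphisms. It is also preserved by intersections, preimages, and restrictions to subalgebras, provided the result is nonempty. We use this without comment.

Let $t_1=t$ and $t_{n+1}(x,y)=t(t_n(x,y),y)$. If $B\ab\zC$, then $t_n(B,C)\sse B$. Therefore
\begin{equation}\label{eq:ideal}
\text{if $B\ab\zC$ and $t_n(C,B)\sse B$ for some $n$, then $B$ is an ideal.}
\end{equation}
An algebra is \emph{ideal-free} if it has no proper ideal. In this paper it is called \emph{absorption-free} if it has no proper 3-absorbing subuniverse. Ideals are 3-absorbing, so the second property implies the first. Both pass to homomorphic images.

\subsection{Maximal elements}

In an algebra from $\cV$, write $u\le v$ if $u=v$ or $uv$ is a thin semilattice edge. Homomorphisms preserve $\le$. If $u\le v$, then $\{v\}$ is an ideal of the subalgebra $\{u,v\}$, so $c$ has the value $v$ on all nonconstant tuples over $\{u,v\}$. The first part of the next lemma is a standard property of maximal elements, cf.\ \cite{BII}.

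\begin{lemma}\label{lem:maximal}
Let $u$ be a maximal element of $\zB\in\cV$.
\begin{itemize}
\item[(1)] The image of $u$ under a surjective homomorphism is maximal.
\item[(2)] The least 3-absorbing subuniverse $C$ of $\zB$ containing $u$ is ideal-free.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zF\in\cV$ be the free algebra on $x,y$. By Proposition~\ref{pro:facts}(1) it has a least ideal, and by Proposition~\ref{pro:facts}(5) this ideal contains a term $x\cdot y$ with $x\le x\cdot y$. For elements $v,w$ of any algebra in $\cV$, consider the homomorphism $x\mapsto v$, $y\mapsto w$. It shows that $v\le v\cdot w$. Since a nonempty preimage of an ideal is an ideal, it also shows that $v\cdot w$ lies in every ideal containing $w$. In particular, $v\cdot w=w$ whenever $v\le w$.

(1) Let $\varphi$ be the homomorphism. If $\varphi(v)\le\varphi(w)$, then $v\le v\cdot w$ and $\varphi(v\cdot w)=\varphi(w)$. Hence every s-path starting at $\varphi(u)$ lifts to an s-path starting at $u$. The lift can be continued back to $u$, and the image of the continuation leads back to $\varphi(u)$.

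(2) Let $I$ be an ideal of $C$ and $w\in I$. Then $u\le u\cdot w\in I$, so by maximality there is an s-path in $\zB$ from an element of $I$ to $u$. By transitivity $I\ab\zB$. No s-path leaves $I$, because $v\in I$ and $v\le v'$ imply $v'=t(v,v')\in I$. Thus $u\in I$, and $I=C$ by the choice of $C$.
\end{proof}

\section{Absorption in subdirect products}\label{sec:absorption}

The goal of this section is the following criterion for a ternary relation to be full.

\begin{prop}\label{pro:ternary}
Let $\zC_1,\zC_2,\zC_3$ be ideal-free, and let $T$ be a subalgebra of their product with $\pr_{ij}T=C_i\tm C_j$ for all $i<j$. If some minimal 3-absorbing subuniverse of $T$ has the form $Z_1\tm Z_2\tm Z_3$, then $T=C_1\tm C_2\tm C_3$.
\end{prop}

We need three lemmas on binary relations. The first is the known refinement of the Absorption Theorem of \cite{BK} to 3-absorption, see \cite{BBBKZ,Zhuk}. The second adapts Zhuk's argument for centers. Statements close to all three can be found in the literature on absorption, in particular in \cite{Notes}, and we include proofs of the exact forms we use.

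\begin{lemma}\label{lem:linked}
A linked subdirect product $R$ of absorption-free algebras $\zB_1,\zB_2$ is equal to $B_1\tm B_2$.
\end{lemma}

\begin{proof}
Suppose first that any two elements of $B_1=\{d_1,\dots,d_n\}$ have a common neighbor. Let $S_j$ consist of the pairs $(x,y)\in B_1^2$ such that $x,y,d_1,\dots,d_j$ have a common neighbor. It is a symmetric subuniverse of $\zB_1^2$, and $S_0$ is full. If $S_{j-1}$ is full, then $S_j[d_j]=B_1$, so $S_j$ is full by Proposition~\ref{pro:facts}(4). Thus $S_n$ is full, and some column of $R$ equals $B_1$. By Proposition~\ref{pro:facts}(4) again, $R$ is full.

In general, let $\tau=R\circ R^{-1}$. Some relational power $\tau^{2^m}$ is full. By the case just treated, if $\tau^{2^{i+1}}$ is full then so is $\tau^{2^i}$. Hence $\tau$ is full, and so is $R$.
\end{proof}

\begin{lemma}\label{lem:column}
Let $R$ be a subdirect product of an absorption-free algebra $\zB$ and an ideal-free algebra $\zC$. If some column of $R$ equals $B$, then $R=B\tm C$.
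\end{lemma}

\begin{proof}
Let $G=\{w\in C\mid R^{-1}[w]=B\}$. By Proposition~\ref{pro:facts}(4), $G\ab\zC$. Take $u\in C$ and $w\in G$, and set $V=R^{-1}[u]$. The column of $t(u,w)$ contains
\[
V'=c(\underbrace{V,\dots,V}_{k+1},\underbrace{B,\dots,B}_k)\supseteq V.
\]
If $V'=V$, then $g$ witnesses $V\ab\zB$ because $c$ is cyclic, and so $V=B$. Thus the columns of $u,t_1(u,w),t_2(u,w),\dots$ grow strictly until they reach $B$. It follows that $t_{|B|}(C,G)\sse G$, and $G=C$ by (\ref{eq:ideal}).
\end{proof}

\begin{lemma}\label{lem:subdirect}
Let $\zC_1,\zC_2$ be ideal-free. If $H\ab\zC_1\tm\zC_2$ is subdirect, then $H=C_1\tm C_2$. In particular, $\zC_1\tm\zC_2$ is ideal-free.
\end{lemma}

\begin{proof}
All rows and columns of $H$ are 3-absorbing. Applying $g$ to $(u,v)$, $(u',v)$, $(u,v')$ we obtain
\begin{equation}\label{eq:rule}
(u',v),(u,v')\in H\quad\Longrightarrow\quad (t(u,u'),t(v,v'))\in H.
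\end{equation}

Let $N$ be a row of $H$ maximal under inclusion, and let $G=\{u\mid H[u]=N\}$. Then $G$ is the intersection of the columns of the elements of $N$, so $G\ab\zC_1$. Given $v\in C_2$ and $v'\in N$, choose $u\in G$ and $u'$ with $(u',v)\in H$. As $t(u,u')\in G$, (\ref{eq:rule}) gives $t(v,v')\in N$. By (\ref{eq:ideal}), $N=C_2$. So $G$ is the set of elements with a full row. By symmetry, $H$ also has a full column.

Set $O_0=C_1$ and $O_{i+1}=t(O_i,G)$. These sets form a decreasing chain, so for some $n\ge1$ the set $O=O_n$ satisfies $t(O,G)=O$. Let $N'=\bigcap_{u\in O}H[u]$. This set is nonempty because $H$ has a full column, so $N'\ab\zC_2$. Take $v\in C_2$ and $v'\in N'$. Then (\ref{eq:rule}) applies to all $u\in O$ and $u'\in G$, and $t(u,u')$ ranges over all of $O$. Hence $t(v,v')\in N'$. By (\ref{eq:ideal}), $N'=C_2$, that is, $O\sse G$. Now $t_n(C_1,G)\sse O\sse G$, and (\ref{eq:ideal}) gives $G=C_1$.

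For the last statement, the projections of an ideal of $\zC_1\tm\zC_2$ are ideals, so every ideal is subdirect.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ternary}]
A minimal 3-absorbing subuniverse is absorption-free by transitivity. Hence each $Z_i$ is absorption-free, and $Z_i\ab\zC_i$.

Let $T_1=T\cap(Z_1\tm C_2\tm C_3)$. Since $T_1\ab T$, we have $\pr_{23}T_1\ab\zC_2\tm\zC_3$. This projection is subdirect because $\pr_{12}T$ and $\pr_{13}T$ are full, so it is full by Lemma~\ref{lem:subdirect}. Thus $T_1$ is a subdirect product of $Z_1$ and the ideal-free algebra $\zC_2\tm\zC_3$. The elements of $Z_2\tm Z_3$ have full columns in it. By Lemma~\ref{lem:column}, $Z_1\tm C_2\tm C_3\sse T$. In the same way $C_1\tm Z_2\tm C_3\sse T$.

The set $K=\{(u,v)\mid\{(u,v)\}\tm C_3\sse T\}$ therefore contains $Z_1\tm C_2$ and $C_1\tm Z_2$, so it is subdirect. By Proposition~\ref{pro:facts}(4), $K\ab\zC_1\tm\zC_2$. By Lemma~\ref{lem:subdirect}, $K=C_1\tm C_2$.
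\end{proof}

\section{Connectivity}

\subsection{The one-edge theorem}

\begin{theorem}\label{the:main}
Let $\zA$ be a finite idempotent algebra omitting type {\bf 1}, and let $a,b\in\zA$. There are s-paths from $a$ to an element $a'$ and from $b$ to an element $b'$ such that either $a'=b'$, or $a'b'$ is an edge of $\cG(\zA)$ of the majority or affine type. In the latter case every maximal congruence of $\Sg{a',b'}$ witnesses one of these two types. Moreover, both paths can be chosen to be s-paths of any prescribed Taylor reduct of $\zA$.
\end{theorem}

An s-path cannot leave a maximal component, so we obtain the following.

\begin{corollary}\label{cor:main}
Let $\zA$ be a finite idempotent algebra omitting type {\bf 1}.
\begin{itemize}
\item[(1)] Any two distinct maximal components of $\zA$ are joined by a majority or affine edge.
\item[(2)] From any element to any maximal element there is a path in which every step, with at most one exception, is a thin semilattice edge traversed forwards. The exceptional step is a majority or affine edge.
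\item[(3)] If $\zA$, or some Taylor reduct of $\zA$, has no thin semilattice edges, then $\cG(\zA)$ is complete.
\end{itemize}
\end{corollary}

\begin{remark}\label{rem:orientation}
Suppose that, as in \cite{B16}, a term operation $f$ is fixed that is a semilattice operation on every thin semilattice edge, and that edges are oriented by $f$. Take a cyclic term operation of arity $p$, and substitute into it the $p$ cyclic shifts of $f(\dots f(f(x_1,x_2),x_3)\dots,x_p)$. The result $c'$ is cyclic, and on each thin semilattice edge it is the join with respect to $f$. So every s-path of $(A;c')$ follows the orientation given by $f$. Prescribing this reduct, we obtain Theorem~\ref{the:main} and Corollary~\ref{cor:main} for the fixed orientation.
\end{remark}

\begin{example}\label{exa:thick}
Let $\zA$ be the product of $(\{0,1\};x+y+z \bmod 2)$ and the two-element majority algebra, and let $a=(0,0)$, $b=(1,1)$. There are no thin semilattice edges, so necessarily $a'=a$ and $b'=b$. The first factor rules out a term operation $h$ with $h(a,b,b)=h(b,a,b)=h(b,b,a)=b$. The second, whose term operations are monotone and self-dual, rules out $h(b,a,a)=h(a,a,b)=b$. Hence the edge in Theorem~\ref{the:main} cannot be required to be thin in the sense of \cite{B16}, or to be witnessed by the equality relation.
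\end{example}

For the rest of this section fix a minimal Taylor reduct $(A;c)$ of the prescribed reduct of $\zA$, and let $\cV$ be as in Section~\ref{sec:minimal}. A finite algebra in the variety generated by $\zA$ becomes a member of $\cV$ when only $c$ is retained. We adopt the following convention. \emph{Generated subalgebras, congruences, polynomials, and types refer to all the operations of $\zA$. Absorption, ideals, the relation $\le$, s-paths, and maximal elements refer to $c$ alone.}

\subsection{Simple algebras}

Let $\zD$ be a finite simple algebra in the variety generated by $\zA$. We use the following facts about a prime quotient $(\alpha,\beta)$ of a finite algebra and an $(\alpha,\beta)$-minimal set $U$ \cite[Theorem~2.8, Lemma~4.17]{HM}.
\begin{itemize}
\item[(T1)] Every pair in $\beta\setminus\alpha$ is mapped by some unary polynomial to a pair in $U^2\setminus\alpha$.
\item[(T2)] A unary polynomial that does not map $\beta\cap U^2$ into $\alpha$ is a polynomial isomorphism of $U$ onto an $(\alpha,\beta)$-minimal set.
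\item[(T3)] If the type is {\bf 3} or {\bf 4}, then the body of $U$ has exactly two elements.
\end{itemize}

\begin{lemma}\label{lem:five}
If $\zD$ has type {\bf 5}, then it has only one maximal element.
\end{lemma}

\begin{proof}
Let $\{0,1\}$ be a minimal set of $\zD$. The induced algebra on it is polynomially equivalent to a join semilattice, say with top element $1$. Let $\preceq$ be the transitive closure of the set of pairs $(q(0),q(1))$, where $q$ is a unary polynomial. This is a compatible quasi-order, and it is connected since $\zD$ is simple. By \cite[Theorem~5.26]{HM}, $\zD$ has a compatible connected partial order. By (T1), $0$ and $1$ are comparable in it, so this order or its converse contains $\preceq$. Hence $\preceq$ is a partial order.

Suppose that $v$ covers $u$ in $\preceq$. By idempotency and monotonicity, $\{u,v\}$ is a subuniverse. Also $(u,v)=(q(0),q(1))$ for some $q$, so by (T2) the algebra induced on $\{u,v\}$ is polynomially equivalent to a join semilattice with top element $v$. Being cyclic and idempotent, $c$ acts on $\{u,v\}$ as the join of all its arguments. In particular, $u\le v$.

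If $v$ and $w$ both cover $u$, then $c(v,w,\dots,w)$ is an upper bound of $c(v,u,\dots,u)=v$ and $c(u,w,\dots,w)=w$. By Newman's lemma, a finite connected poset with this property has a greatest element $e$. From every element a chain of covers, which is an s-path, leads to $e$. Finally, suppose that $e\le u$ with $u\ne e$, and let $v$ cover $u$. Then $v=c(v,u,\dots,u)\preceq c(e,u,\dots,u)=u$, a contradiction. So $e$ is the only maximal element.
\end{proof}

\begin{lemma}\label{lem:threefour}
Let $\zD$ have type {\bf 3} or {\bf 4}. Let $T$ be a subdirect subalgebra of $\zD^n$, $n\ge2$, whose projection kernels $\eta_1,\dots,\eta_n$ are pairwise distinct. Then every absorption-free $Z\ab T$ equals $\pr_1Z\tm\dots\tm\pr_nZ$.
\end{lemma}

\begin{proof}
Fix $i$. The quotient $(\eta_i,T^2)$ is prime and has the type of $\zD$. Since the upper congruence is total, a minimal set $U$ for this quotient coincides with its body. By (T3), $U=\{\bu,\bv\}$, where $(\bu,\bv)\notin\eta_i$. For $j\ne i$ the maximal congruence $\eta_j$ contains a pair outside $\eta_i$. By (T1) a polynomial maps this pair onto $U$, and so $(\bu,\bv)\in\eta_j$. Thus $\bu$ and $\bv$ differ exactly in coordinate $i$.

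View $T$ as a binary relation between coordinate $i$ and the remaining coordinates. The pairs of elements of $\zD$ with a common neighbor form a tolerance, which we have shown is not the equality relation. As $\zD$ is simple, $T$ is linked. An absorbing subuniverse of a linked relation is linked \cite[Proposition~2.15(i)]{BK}, so $Z$ is linked. By Lemma~\ref{lem:linked}, $Z$ is the product of $\pr_iZ$ and its projection on the remaining coordinates. This holds for every $i$, which proves the lemma.
\end{proof}

\subsection{Maximal pairs}

For $a,b\in\zA$ let $R_{ab}=\Sg{(a,b),(b,a)}$, a symmetric subalgebra of $\zA^2$. The idea of considering pairs $(a,b)$ that are maximal in $R_{ab}$ comes from the affine-free case, see \cite[Theorem~30]{BIII} and \cite[Theorem~10]{BradyBW}. The ternary relation below is the one used in \cite{B16} to find majority operations, here formed over $R_{ab}$.

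\begin{prop}\label{pro:pair}
Let $a\ne b$, let $(a,b)$ be maximal in $R_{ab}$, and let $\theta$ be a maximal congruence of $\Sg{a,b}$. Then either $\Sg{a,b}/\theta$ is affine, or some term operation of $\zA$ is a majority operation on $\{a^\theta,b^\theta\}$.
\end{prop}

\begin{proof}
Set $\zD=\Sg{a,b}/\theta$, $\ba=(a^\theta,b^\theta)$, $\bb=(b^\theta,a^\theta)$, and $R=\Sg{\ba,\bb}$. The algebra $R$ is a subdirect square of $\zD$ and a homomorphic image of $R_{ab}$. By Lemma~\ref{lem:maximal}(1), $\ba$ is maximal in $R$, and both $a^\theta$ and $b^\theta$ are maximal in $\zD$. These two elements generate $\zD$, so they are distinct. By Lemma~\ref{lem:five} the type of $\zD$ is not {\bf 5}. If the type is {\bf 2}, then $\zD$ is abelian and Taylor, and hence affine \cite{HM}. Assume therefore that the type is {\bf 3} or {\bf 4}.

Let $T$ be the subalgebra of $R^3$ generated by
\[
(\ba,\ba,\bb),\qquad(\ba,\bb,\ba),\qquad(\bb,\ba,\ba).
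\]
It is subdirect and invariant under permutations of its three coordinates. It suffices to prove that $(\ba,\ba,\ba)\in T$, since a term operation producing this tuple from the generators is a majority operation on $\{a^\theta,b^\theta\}$.

Let $C$ be the least 3-absorbing subuniverse of $R$ containing $\ba$. It is ideal-free by Lemma~\ref{lem:maximal}(2). Set $T'=T\cap C^3$. Applying $g$ to the generators of $T$ gives an element of $T'$, so $T'\ab T$.

\medskip\noindent
{\sc Claim 1.} All binary projections of $T'$ equal $C^2$.

\smallskip
Let $Q=\pr_{12}T$. It contains $(\ba,\ba)$, $(\ba,\bb)$, and $(\bb,\ba)$, and hence $\{\ba\}\tm R$ and $R\tm\{\ba\}$. So $Q\cap C^2$ is a subdirect square of $C$ in which $\ba$ has a full row. By Proposition~\ref{pro:facts}(3),(4), the elements with a full row in $Q\cap C^2$ form a 3-absorbing subuniverse of $R$. By the choice of $C$ we get $C^2\sse Q$.

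Next let $J=\pr_1T'$. Then $J\ab R$, and so $J\ab C$. Take $(\bu_1,\bu_2,\bu_3)\in T'$ and $\bv\in C$. There are tuples $(\bv,\ba,\bw)$ and $(\bv,\bw,\ba)$ in $T$. Then $T$ contains
\[
g\left(\begin{pmatrix}\bv\\ \ba\\ \bw\end{pmatrix},
\begin{pmatrix}\bv\\ \bw\\ \ba\end{pmatrix},
\begin{pmatrix}\bu_1\\ \bu_2\\ \bu_3\end{pmatrix}\right)
=\begin{pmatrix}t(\bv,\bu_1)\\ g(\ba,\bw,\bu_2)\\ g(\bw,\ba,\bu_3)\end{pmatrix}\in C^3.
\]
Thus $t(C,J)\sse J$, and $J=C$ by (\ref{eq:ideal}). By symmetry $T'$ is subdirect in $C^3$. Finally, $\pr_{12}T'\ab Q$ and $C^2\sse Q$ imply $\pr_{12}T'\ab C^2$. The claim follows from Lemma~\ref{lem:subdirect} and symmetry.

\medskip\noindent
{\sc Claim 2.} Every minimal 3-absorbing subuniverse $Z$ of $T'$ has the form $Z_1\tm Z_2\tm Z_3$ with $Z_i\sse C$.

\smallskip
By transitivity, $Z$ is absorption-free and $Z\ab T$. Regard $T$ as a subdirect subalgebra of $\zD^6$, with three blocks of two coordinates each. If the two projection kernels of $R$ coincide, then the first coordinate of each block determines the second, and we delete the second coordinates.

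The remaining projection kernels of $T$ are pairwise distinct. Within a block this holds because $T$ projects onto $R$. For two different blocks, there are two generators of $T$ that agree on the first block and differ in both coordinates of the second. By Lemma~\ref{lem:threefour}, $Z$ is the product of its projections on the remaining coordinates. Therefore it is the product of its projections on the three blocks.

\medskip
By the two claims and Proposition~\ref{pro:ternary}, $T'=C^3$. In particular, $(\ba,\ba,\ba)\in T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $X$ be the set of pairs $(u,v)$ such that there are s-paths in $(A;c)$ from $a$ to $u$ and from $b$ to $v$. Choose $(u,v)\in X$ with $|R_{uv}|$ as small as possible. Take an s-path in $R_{uv}$ from $(u,v)$ to a maximal element $(a',b')$. Its two projections show that $(a',b')\in X$. Since $R_{uv}$ is symmetric, $R_{a'b'}\sse R_{uv}$, and equality holds by the choice of $(u,v)$. So $(a',b')$ is maximal in $R_{a'b'}$. If $a'\ne b'$, Proposition~\ref{pro:pair} completes the proof.
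\end{proof}

\section{A pair that is an edge in no Taylor reduct}

We now show that the s-paths in Theorem~\ref{the:main}, and the maximality assumption in Proposition~\ref{pro:pair}, are needed even for minimal Taylor algebras.

Let $E=\{0,1,2,3,4,5\}$. Define a ternary operation $m$ on $E$, invariant under all permutations of its arguments, as follows. The values $m(x,x,y)$ are given by the table
\[
\begin{array}{c|cccccc}
x\backslash y&0&1&2&3&4&5\\ \hline
0&0&1&0&0&5&1\\
1&1&1&2&3&2&1\\
2&3&2&2&3&2&2\\
3&3&3&3&3&4&3\\
4&5&5&4&4&4&5\\
5&5&5&5&5&5&5
\end{array}
\]
On three distinct elements $m$ has the value $5$, with the exceptions
\[
m(0,1,5)=1,\qquad m(0,2,3)=3,\qquad m(1,2,4)=m(1,2,5)=2.
\]
The operation $m$ is idempotent and cyclic, so $\zE=(E;m)$ is a Taylor algebra.

\begin{theorem}\label{the:example}
Let $\zE'$ be any Taylor reduct of $\zE$, for instance a minimal one. Then
\begin{itemize}
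\item[(1)] $\zE'$ is generated by $0$ and $4$;
\item[(2)] $\zE'$ is simple and not affine;
\item[(3)] the elements $0$ and $4$ do not form an edge of $\cG(\zE')$;
\item[(4)] no proper absorbing subuniverse of $\zE'$, of any arity, contains $0$.
\end{itemize}
\end{theorem}

In this section $\Sg X$ is computed in $\zE'$. Let $\zS=(\{0,1\};x\vee y\vee z)$, and let $\zM$ be the majority algebra on $\{0,1\}$. The algebra $\zE$ has eleven two-element subalgebras. Six are isomorphic to $\zS$, with the top element at the head of the arrow:
\[
0\to1,\qquad1\to2,\qquad2\to3,\qquad3\to4,\qquad4\to5,\qquad1\to3.
\]
Five are isomorphic to $\zM$:
\[
\{0,3\},\qquad\{1,5\},\qquad\{2,4\},\qquad\{2,5\},\qquad\{3,5\}.
\]
Since $\zS$ and $\zM$ are minimal Taylor, each of these has the same term operations in $\zE'$ as in $\zE$.

The next two lemmas deal with the other four pairs. The first concerns the small subalgebras from which $\zE$ is assembled. For the classification of 2-generated minimal Taylor algebras of these sizes see \cite{Notes,Four}.

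\begin{lemma}\label{lem:forced}
$\Sg{0,5}=\{0,1,5\}$, $\Sg{0,2}=\{0,2,3\}$, and $\Sg{1,4}=\{1,2,4,5\}$.
\end{lemma}

\begin{proof}
The map $0\mapsto(0,0)$, $1\mapsto(1,0)$, $5\mapsto(1,1)$ embeds the subalgebra $\{0,1,5\}$ of $\zE$ into $\zS\tm\zM$. A cyclic term operation of $\zE'$ acts on $\zS$ as the join of all its arguments, and on $\zM$ as a self-dual operation. These two actions differ, so the operation does not preserve $\{(0,0),(1,1)\}$. This proves the first equality. The second follows in the same way from the embedding $2\mapsto(0,0)$, $3\mapsto(1,0)$, $0\mapsto(1,1)$.

The set $B=\{1,2,4,5\}$ is a subalgebra of $\zE$. It has the automorphism $(1\,4)(2\,5)$, and a homomorphism onto $\zM$ with blocks $\{1,2\}$ and $\{4,5\}$. Because of the automorphism, $\Sg{1,4}$ is either $B$ or $\{1,4\}$. In the latter case it is isomorphic to a Taylor reduct of $\zM$, so some term operation of $\zE$ is a majority operation on $\{1,4\}$.

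To rule this out, let $W$ consist of the triples in $B^3$ with at least two entries in $\{1,2\}$ and at least one entry in $\{2,4\}$. It contains $(1,1,4)$, $(1,4,1)$, $(4,1,1)$ but not $(1,1,1)$. So it suffices to show that $m$ preserves $W$.

Apply $m$ to three triples from $W$. By the homomorphism onto $\zM$, the result has at least two entries in $\{1,2\}$. Suppose it has no entry in $\{2,4\}$. Then two of its entries, say the first two, equal $1$. On $B$ the operation $m$ takes the value $1$ only when all its arguments are in $\{1,5\}$. Hence each of the three triples has its first two entries in $\{1,5\}$, and so its third entry in $\{2,4\}$. As $\{2,4\}$ is a subalgebra, the third entry of the result is in $\{2,4\}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:escape}
If $s(x,y)$ is a term in $m$ in which both variables occur, then $s(0,4)$ or $s(4,0)$ belongs to $\{1,5\}$.
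\end{lemma}

\begin{proof}
Let $P=(E\tm\{5\})\cup\{(0,4),(1,4)\}$ and $R=P\cup P^{-1}$. Apply $m$ to three pairs from $R$, two of which are in $P$. We claim that the result is in $P$, and that it equals $(0,4)$ only if all three pairs do.

If one of the two pairs from $P$ has second entry $5$, then so does the result, because $m(5,5,v)=m(4,5,v)=5$ for all $v$. Otherwise the three pairs are $(x,4)$, $(x',4)$, $(u,v)$ with $x,x'\in\{0,1\}$. If $v\in\{0,1,5\}$, the second entry of the result is again $5$. If $v\in\{2,3,4\}$, it is $4$, and $(u,v)\in R$ implies $u\in\{0,1,5\}$. Then $m(x,x',u)=1$ unless $x=x'=u=0$, in which case all three pairs equal $(0,4)$. This proves the claim.

Among any three pairs from $R$, two are in $P$ or two are in $P^{-1}$. By the claim and its mirror image, $R$ is closed under $m$, and each of $(0,4)$, $(4,0)$ is obtained only from three copies of itself. By induction on $s$, the pair $(s(0,4),s(4,0))$ lies in $R\setminus\{(0,4),(4,0)\}$. Every pair in this set has an entry from $\{1,5\}$.
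\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:example}]
(1) Some term operation of $\zE'$ is not a projection. Write it as a term in $m$ and identify variables so that exactly two remain. By Lemma~\ref{lem:escape}, $\Sg{0,4}$ contains $1$ or $5$. By Lemma~\ref{lem:forced} it contains $1$ in either case, then $2$ and $5$, and then $3$.

(2) The algebra is not affine, since it has a two-element semilattice as a subalgebra. Let $\theta$ be a congruence of $\zE'$ other than the equality relation. Say that a set is \emph{collapsed} if it lies in one $\theta$-block. Blocks are subalgebras, so by (1) and Lemma~\ref{lem:forced} one of the eleven two-element subalgebras is collapsed.

Suppose that $u,v,w$ are distinct, $\{u,v\}$ is collapsed, and $\{u,w\}$, $\{v,w\}$ are subalgebras. If $w\notin u^\theta$, then both subalgebras map isomorphically onto $\{u^\theta,w^\theta\}$, so $u\mapsto v$, $w\mapsto w$ is an isomorphism. Hence $w\in u^\theta$ whenever this map is not an isomorphism. The list of two-element subalgebras gives the following table.
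\[
\begin{array}{c|cccccccccc}
uv&01&03&13&23&25&15&35&24&34&45\\ \hline
w&3&1&0,2&4&1,3&2&2&5&2&3
\end{array}
\]
According to the table, collapsing $\{2,3\}$ or $\{3,4\}$ collapses $\{2,4\}$, and collapsing $\{4,5\}$ collapses $\{3,5\}$. Collapsing $\{1,5\}$, $\{3,5\}$, or $\{2,4\}$ collapses $\{2,5\}$. Collapsing $\{0,1\}$, $\{0,3\}$, or $\{2,5\}$ collapses $\{1,3\}$.

The remaining subalgebra is $\{1,2\}$. By Lemma~\ref{lem:forced}, $3=s(0,2)$ for a term operation $s$ of $\zE'$, while $s(0,1)\in\{0,1\}$. So collapsing $\{1,2\}$ collapses $\{0,3\}$ or $\{1,3\}$.

Thus $\{1,3\}$ is collapsed in all cases. By the table its block contains $0$ and $2$, and then $4$. By (1), $\theta$ is the total relation.

(3) By (1) and (2), only the equality relation could witness an edge between $0$ and $4$, and the type could not be affine. A semilattice or majority operation on $\{0,4\}$ would be given by a term in $m$ with at least two variables. Identifying variables, we would get a term in which exactly two variables occur and which preserves $\{0,4\}$. This contradicts Lemma~\ref{lem:escape}.

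(4) Let $B$ be absorbing with respect to a term operation $h$, and let $i\in B$ with $i<5$. On $\{i,i+1\}$ the operation $h$ is the join of a nonempty set of its variables. Substituting $i+1$ for one of these variables and $i$ for all the others shows that $i+1\in B$. Hence $0\in B$ implies $B=E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBBKZ}
L.~Barto, Z.~Brady, A.~Bulatov, M.~Kozik, and D.~Zhuk.
Unifying the three algebraic approaches to the CSP via minimal Taylor algebras.
\emph{TheoretiCS} 3 (2024), Article 14. arXiv:2104.11808.

\bibitem{BK}
L.~Barto and M.~Kozik.
Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem.
\emph{Logical Methods in Computer Science} 8(1), 2012. arXiv:1201.0557.

\bibitem{BradyBW}
Z.~Brady.
Examples, counterexamples, and structure in bounded width algebras.
arXiv:1909.05901.

\bibitem{Notes}
Z.~Brady.
Notes on CSPs and polymorphisms.
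arXiv:2210.07383.

\bibitem{Four}
Z.~Brady, P.~Djapi\'c, V.~Djinovi\'c, P.~Markovi\'c, A.~Proki\'c, V.~Tolji\'c, and V.~Uljarevi\'c.
On 2-generated minimal Taylor algebras of size 4.
arXiv:2604.05214.

\bibitem{Colored}
Z.~Brady, P.~Djapi\'c, P.~Markovi\'c, A.~Proki\'c, and V.~Uljarevi\'c.
The colored edge theory of A.~Bulatov and binary absorption in minimal Taylor algebras.
arXiv:2604.05231.

\bibitem{B16}
A.~Bulatov.
Graphs of finite algebras, edges, and connectivity.
arXiv:1601.07403.

\bibitem{BI}
A.~Bulatov.
Local structure of idempotent algebras I.
arXiv:2006.09599.

\bibitem{BII}
A.~Bulatov.
Local structure of idempotent algebras II.
arXiv:2006.10239.

\bibitem{BIII}
A.~Bulatov.
Graphs of relational structures: restricted types.
arXiv:2006.11713.

\bibitem{HM}
D.~Hobby and R.~McKenzie.
\emph{The Structure of Finite Algebras}.
Contemporary Mathematics 76, American Mathematical Society, 1988.

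\bibitem{Zhuk}
D.~Zhuk.
Strong subalgebras and the Constraint Satisfaction Problem.
arXiv:2005.00593.

\end{thebibliography}
\end{document}
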